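# No-pumping theorem for time-symmetric fields: the complete list of rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov system with detailed balance can carry a net probability current when its energies oscillate in time. This current is known to vanish for Arrhenius rates and, if the field is time-symmetric, for destination rates. Here all rates with the latter property are determined, on an arbitrary finite connected network and for an arbitrary locally Lipschitz dependence of the rates on the energies. There are exactly three types: Arrhenius rates on each block of the network, destination rates on a complete graph, and a self-dual law on rings with an odd number of states. They are also the only rates for which reversing the protocol reverses the current at every driving speed. All other rates pump already in a weak monochromatic field. Approximate no-pumping is classified as well. Among rates that depend only on the two energies of a link, the current under harmonic driving always disappears at high frequency precisely for the Arrhenius, Fokker–Planck and destination forms. It then decays at least as the inverse square of the frequency, at any amplitude.

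## I. Introduction

Molecular machines and small chemical networks are commonly modelled as Markov jump processes in contact with a thermal bath. At fixed parameters, detailed balance leads to the Gibbs state, where no current flows. A periodic field leads instead to a periodic (Floquet) state, which in general transports probability around the cycles of the network. No-pumping theorems identify situations in which this transport is absent.

Let $\rho_{i\leftarrow j}$ be the transition rate from state $j$ to state $i$, and measure the energies $E_i$ in units of $k_{\rm B}T$. The first such theorem [1,2] concerns the Arrhenius rates

$$\rho_{i\leftarrow j}=g_{ij}\,e^{E_j},\qquad g_{ij}=g_{ji}=\text{const}.\tag{1}$$

For these rates the time-averaged currents vanish for every periodic $E(t)$. The result has been extended to semi-Markov dynamics [3] and to many-particle systems [5,6], and other proofs are given in [4,7]. Ref. [2] also restricts the currents that can appear when some of the barriers are driven.

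In many models the barriers necessarily move with the energies, and (1) fails. Martirosyan [8] considered the destination rates between all pairs of states,

$$\rho_{i\leftarrow j}=e^{-E_i},\tag{2}$$

and proved that they do not pump if the field is time-symmetric. The same paper found numerically, for three states, that the current is small for the Fokker–Planck rates

$$\rho_{i\leftarrow j}=e^{(E_j-E_i)/2},\tag{3}$$

whereas for the Kramers rates it is not small under fast driving. It left open the relation of these facts to the symmetries that suppress currents in ratchets.

Such symmetries are known in one dimension. A Brownian ratchet has no current if its potential changes sign under a half-period shift combined with time reversal. This is the supersymmetry of Refs. [9,10]. For hopping on a ring there is a related duality that exchanges wells and barriers [11,12], and Ren, Chernyak and Sinitsyn [12] used it to rederive no-pumping theorems. These works give sufficient conditions. To my knowledge, it has not been determined which rates obey a no-pumping theorem for time-symmetric fields.

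The present paper answers this question in two parts.

First, the exact theorem is shown to hold for three types of rates and for no others (Theorem 1). Two of them are (1) and (2), up to prefactors. The third lives on odd rings. It is the self-dual case of the duality of [11,12] and a lattice form of supersymmetry, and for three states it coincides with (2). The main new assertion is that the list is complete. No locality is assumed, so each rate may depend on all the energies.

Second, the numerical observation of [8] is explained (Theorem 2). Among rates that involve only the two energies of a link, the forms (1), (2) and (3) are the only ones that always stop pumping under fast harmonic driving.

Section II introduces the notation. Section III proves the exact classification, and Section IV the approximate one. Section V comments on the work done by the field, and Section VI is a summary.

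## II. Master equation and rate laws

The $n\ge3$ states are the vertices of a connected simple graph $G$, whose links are the allowed transitions. The energy vector $E=(E_1,\dots,E_n)$ ranges over a nonempty connected open set $U\subset\mathbb R^n$. A *rate law* is a set of rates

$$\rho_{i\leftarrow j}(E)=C_{ij}(E)\,e^{E_j},\qquad C_{ij}=C_{ji},\tag{4}$$

where $C_{ij}$ is positive and locally Lipschitz on $U$ for each link, and zero otherwise. Eq. (4) is the general solution of the detailed balance condition. The Lipschitz assumption admits the Metropolis and Kramers rates, for which $C_{ij}\propto e^{-\max(E_i,E_j)}$. If only energy differences are controlled, one declares the rates invariant under a common shift of all $E_i$.

The master equation is

$$\dot p_i=\sum_jJ_{ij},\qquad J_{ij}=\rho_{i\leftarrow j}p_j-\rho_{j\leftarrow i}p_i=C_{ij}(\mu_j-\mu_i),\qquad \mu_i=p_ie^{E_i}.\tag{5}$$

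Equivalently, $\dot p=-L^{\sf T}p$, where

$$(Lf)_i=\sum_j\rho_{j\leftarrow i}\,(f_i-f_j).\tag{6}$$

The diagonal element $\kappa_i=L_{ii}$ is the escape rate from $i$. The matrix $L$ is nonnegative and self-adjoint with respect to the Gibbs weights $\pi_i=e^{-E_i}/Z$, and its kernel is spanned by the constant vector $\mathbf 1$. Its spectral projectors are denoted by $P_\lambda$.

A *protocol* is a continuous $\tau$-periodic function $E(t)$ with values in $U$. The propagator over one period is a stochastic matrix with positive entries. Hence there is a unique normalized periodic solution $p(t)$, and it attracts all others. The pumped currents are

$$\Phi_{ij}=\langle J_{ij}\rangle\equiv\frac1\tau\int_0^\tau J_{ij}(t)\,{\rm d}t,\qquad \sum_j\Phi_{ij}=0,\tag{7}$$

evaluated in this state. The currents of the reversed protocol $E(-t)$ are written $\tilde\Phi_{ij}$. A protocol is *time-symmetric* if $E(t_0+t)=E(t_0-t)$ for some $t_0$. In that case $\tilde\Phi=\Phi$.

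Let $\gamma$ be a simple cycle of $G$, with its $m\geq3$ states labelled by $k\in\mathbb Z_m$. Put

$$c_k=C_{k,k+1},\qquad r_k=\rho_{k+1\leftarrow k},\qquad l_k=\rho_{k-1\leftarrow k},\qquad h_k=\ln\frac{r_k}{l_k}=\ln\frac{c_k}{c_{k-1}},\tag{8}$$

and set $h_k=0$ for states outside $\gamma$. The central object below is the $n\times n$ matrix

$$\Omega_{ik}=\frac{\partial h_k}{\partial E_i},\qquad\text{that is,}\qquad \Omega=\sum_{k\in\gamma}(\nabla\ln c_k)\,(\mathbf e_k-\mathbf e_{k+1})^{\sf T},\tag{9}$$

where $\mathbf e_k$ are the unit vectors. By Rademacher's theorem it exists for almost every $E$. Note that $\Omega\mathbf 1=0$.

A *block* of $G$ is a bridge or a maximal 2-connected subgraph. Two distinct links belong to the same block if and only if they lie on a common cycle.

## III. No-pumping theorem for time-symmetric fields

Consider three types of rate laws. In each, $\nu$ is an arbitrary positive locally Lipschitz function of $E$.

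**(A) Arrhenius.** On each block, $\rho_{i\leftarrow j}=\nu(E)\,g_{ij}e^{E_j}$ with constant $g_{ij}=g_{ji}$. Different blocks may have different $\nu$. Equivalently, all $h_k$ of all cycles are constant.

**(D) Destination.** The graph is complete, and $\rho_{i\leftarrow j}=\nu(E)\,e^{-E_i}$.

**(S) Self-dual.** The graph is a ring of $n=2d+1$ states, and

$$\rho_{j\pm1\leftarrow j}=\nu(E)\,e^{E_j+E_{j\mp d}},\qquad\text{that is,}\qquad C_{j,j+1}=\nu(E)\,e^{E_{j+d+1}}.\tag{10}$$

In (10), the barrier of each link is minus the energy of the state opposite to it. For $n=3$, types (S) and (D) coincide.

**Theorem 1.** *For a rate law on a connected graph, the following are equivalent.*

*(i) $\Phi=0$ for every time-symmetric protocol.*

*(ii) $\tilde\Phi=-\Phi$ for every protocol.*

*(iii) For every $\varepsilon\in U$ and $a\in\mathbb R^n$ there are $n-1$ distinct frequencies $\omega>0$ at which the protocol $\varepsilon+\eta\,a\cos\omega t$ gives $\Phi=o(\eta^2)$ as $\eta\to0$.*

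*(iv) The law is of type (A), (D) or (S).*

The theorem of Ref. [8] is the implication from (2) to (i). Property (ii) is familiar for infinitely slow driving, where the transport per cycle is a line integral in parameter space [13]. Theorem 1 says when it survives at all speeds.

The implications (ii) ⇒ (i) ⇒ (iii) are immediate. It remains to prove (iv) ⇒ (ii) and (iii) ⇒ (iv).

### A. The three types satisfy (ii)

For type (A) I recall the known argument [1–4]. By (5), the sum of $J_{k+1,k}/g_{k,k+1}$ around any cycle vanishes at all times. Hence $\Phi_{ij}/g_{ij}=\phi_j-\phi_i$ for some potential $\phi$. Summing over links and using (7),

$$\sum_{\text{links}}\frac{\Phi_{ij}^2}{g_{ij}}=-\sum_i\phi_i\sum_j\Phi_{ij}=0 .$$

So $\Phi=0$ for every protocol.

For the other two types, let $\tilde p(t)$ be the Floquet state of the reversed protocol, and put $q(t)=\tilde p(-t)$. Then

$$\dot p=-L(t)^{\sf T}p,\qquad \dot q=+L(t)^{\sf T}q.\tag{11}$$

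Write $J_{ij}[q]$ for the current (5) evaluated on $q(t)$ with the rates at $E(t)$. Its time average is $\tilde\Phi_{ij}$.

For type (D), put $x_i=\nu e^{-E_i}$ and $X=\sum_ix_i$. Then $\dot p_i=x_i-Xp_i$ and $\dot q_i=-x_i+Xq_i$, so that

$$\frac{\rm d}{{\rm d}t}(p_iq_j-p_jq_i)=(x_ip_j-x_jp_i)+(x_iq_j-x_jq_i)=J_{ij}[p]+J_{ij}[q].\tag{12}$$

The left side averages to zero, which gives (ii).

For type (S), Eq. (10) gives $l_j=r_{j+d}$. Let $A_{ij}$ be the integer in $[-d,d]$ that is congruent to $i-j$ modulo $n$. Then

$$A_{i+1,j}-A_{ij}=A_{i,j-1}-A_{ij}=1-n\,\delta_{i,j+d},$$

$$A_{i-1,j}-A_{ij}=A_{i,j+1}-A_{ij}=-1+n\,\delta_{j,i+d}.$$

From (11) we get

$$\frac{\rm d}{{\rm d}t}\sum_{ij}A_{ij}p_iq_j=\sum_{ij}p_iq_j\Big[(r_i-l_i)+(r_j-l_j)-n(r_i-l_j)\delta_{i,j+d}+n(l_i-r_j)\delta_{j,i+d}\Big].$$

The last two terms vanish because $l_j=r_{j+d}$. By normalization,

$$\frac{\rm d}{{\rm d}t}\sum_{ij}A_{ij}p_iq_j=\sum_i(r_i-l_i)(p_i+q_i)=\sum_i\big(J_{i+1,i}[p]+J_{i+1,i}[q]\big).\tag{13}$$

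On a ring all $\Phi_{i+1,i}$ are equal, and so are all $\tilde\Phi_{i+1,i}$. Averaging (13) therefore proves (ii).

### B. The current in a weak field

Let $\varepsilon$ be a point where all $C_{ij}$ are differentiable. Consider

$$E(t)=\varepsilon+\eta\,b(t),\qquad b(t)={\rm Re}\,(a\,e^{{\rm i}\omega t}),\qquad a\in\mathbb C^n .$$

In this subsection $L,\pi,Z,\Omega$ and $c_k$ refer to $\varepsilon$ unless a time argument is shown. I claim that for every cycle

$$\sum_{k\in\gamma}\frac{\Phi_{k+1,k}}{c_k}=\frac{\eta^2}{2Z}\,{\rm Re}\left[\,a^\dagger\,\Omega\,\frac{{\rm i}\omega}{{\rm i}\omega+L}\,a\right]+o(\eta^2).\tag{14}$$

To prove this, note that $y=p-\pi$ obeys

$$\dot y=-L^{\sf T}y-(L(t)-L)^{\sf T}p .$$

The last term is $O(\eta)$, and its components sum to zero. On such vectors $e^{-tL^{\sf T}}$ decays exponentially, so the periodic solution satisfies $y=O(\eta)$ uniformly in time. We may therefore replace $p$ by $\pi$ in the last term, with an error $O(\eta^2)$. We have $L^{\sf T}\pi=0$, and detailed balance gives

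$$(L(t)^{\sf T}\pi)_i=Z^{-1}e^{-E_i(t)}\big(L(t)\,e^{\eta b}\big)_i=\eta\,\pi_i(Lb)_i+O(\eta^2),$$

where $e^{\eta b}$ is taken componentwise. Writing $p_i=\pi_i(1+\eta f_i)$, we obtain $\dot f=-L(f+b)+O(\eta)$ with $\sum_i\pi_if_i=0$. Thus

$$f=-{\rm Re}\left[\frac{L}{{\rm i}\omega+L}\,a\,e^{{\rm i}\omega t}\right]+O(\eta),\qquad Z\mu=\mathbf 1+\eta\,{\rm Re}\left[\frac{{\rm i}\omega}{{\rm i}\omega+L}\,a\,e^{{\rm i}\omega t}\right]+O(\eta^2).\tag{15}$$

The differences $\mu_k-\mu_{k+1}$ are $O(\eta)$, and they sum to zero around $\gamma$. Hence

$$\sum_{k\in\gamma}\frac{J_{k+1,k}(t)}{c_k}=\sum_{k\in\gamma}\left[\frac{c_k(t)}{c_k}-1\right](\mu_k-\mu_{k+1})=\eta\,b^{\sf T}\Omega\,\mu+o(\eta^2).$$

Inserting (15) and averaging over a period gives (14).

Now assume (iii). For real $a$, Eq. (14) and $\Omega\mathbf 1=0$ give

$$\sum_{\lambda>0}\frac{a^{\sf T}\Omega P_\lambda a}{\omega^2+\lambda^2}=0\tag{16}$$

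at $n-1$ distinct values of $\omega^2$. The sum has at most $n-1$ terms, so its numerator is a polynomial in $\omega^2$ of degree at most $n-2$. It must vanish identically, and so must every residue. Thus $a^{\sf T}\Omega P_\lambda a=0$ for all real $a$, which means that each $\Omega P_\lambda$ is antisymmetric. Summing over $\lambda$ with weights $1$ and $\lambda$ shows that $\Omega$ and $\Omega L$ are antisymmetric for almost every $\varepsilon$.

Antisymmetry of $\Omega$ is the Killing equation for the vector field $h$, and the usual argument applies. The quantities $S_{ik}=\partial_ih_k+\partial_kh_i$ vanish almost everywhere, and $h$ is locally Lipschitz. In the sense of distributions,

$$2\,\partial_i\partial_jh_k=\partial_iS_{jk}+\partial_jS_{ik}-\partial_kS_{ij}=0.\tag{17}$$

Since $U$ is connected, $h$ is affine and $\Omega$ is constant. As $L(E)$ is continuous, we conclude that for every cycle

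$$\Omega\ \text{is constant and antisymmetric, and}\ \ \Omega L(E)\ \text{is antisymmetric for all } E\in U.\tag{18}$$

### C. There are no other types

Call a cycle *active* if its matrix $\Omega$ is nonzero, that is, if some $h_k$ is not constant. If no cycle is active, the law is of type (A).

Otherwise, let $\gamma$ be an active cycle of minimal length $m$. It has no chord. Indeed, by (9) a chord would express $\Omega$ as the sum of the matrices of two shorter cycles, and one of these would be active.

The columns of $\Omega$ outside $\gamma$ are zero by definition. The rows outside $\gamma$ are then zero by antisymmetry. Since $\gamma$ has no chord, for $j,k\in\gamma$ we have

$$(\Omega L)_{jk}=\Omega_{jk}\kappa_k-\Omega_{j,k-1}r_{k-1}-\Omega_{j,k+1}l_{k+1}.$$

Antisymmetry of $\Omega L$ therefore reads

$$\Omega_{jk}(\kappa_k-\kappa_j)=\Omega_{j,k-1}r_{k-1}+\Omega_{j,k+1}l_{k+1}-\Omega_{j-1,k}r_{j-1}-\Omega_{j+1,k}l_{j+1}.\tag{19}$$

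*Relations along the cycle.* Let $d$ be the least positive integer such that $\Omega_{j,j+d}\ne0$ for some $j$. By antisymmetry, $\Omega_{j,j+s}=0$ for all $j$ and $|s|<d$, and $2d\le m$.

Put $k=j+d-1$ in (19). The left side vanishes. On the right, the first and last terms vanish if $d\ge2$, and they duplicate the other two if $d=1$. In both cases

$$\Omega_{j,j+d}\,l_{j+d}=\Omega_{j-1,j-1+d}\,r_{j-1}.\tag{20}$$

Hence all $\Omega_{j,j+d}$ are nonzero and have the same sign. For $m=2d$ this contradicts antisymmetry, so

$$m\ge2d+1.\tag{21}$$

By (20), the quantity

$$\ln\frac{l_{j+d}}{r_{j-1}}=h_j+\dots+h_{j+d-1}+E_{j+d}-E_{j-1}$$

does not depend on $E$. Taking its gradient gives

$$\Omega\,(\mathbf e_j+\dots+\mathbf e_{j+d-1})=\mathbf e_{j-1}-\mathbf e_{j+d}.\tag{22}$$

Component $j-1$ of (22) is $\Omega_{j-1,j-1+d}=1$. Together with (20), this yields, for all $j$,

$$\Omega_{j,j+d}=1,\qquad l_{j+d}=r_{j-1}.\tag{23}$$

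If $m\ge4$, then $m>d+2$ by (21), so component $j-2$ of the right side of (22) is zero. This gives $\Omega_{j,j+2}=0$ for $d=1$, and $\Omega_{j,j+d+1}=-1$ for $d\ge2$. Now put $k=j+d$ in (19), and use $l_{j+d+1}=r_j$. The result is

$$\kappa_{j+1}=\kappa_j\qquad\text{if } d=1,\ m\ge4,\tag{24}$$

$$\kappa_{j+d}-\kappa_j=r_{j-1}-r_j\qquad\text{if } d\ge2.\tag{25}$$

*Relations with the other states.* Let $z\notin\gamma$, and let $v$ be the vector with components $v_i=\rho_{z\leftarrow i}$ on $\gamma$ and zero elsewhere. Row $z$ of $\Omega L$ is zero, and column $z$ is $-\Omega v$. Hence $\Omega v=0$, and so $v^{\sf T}\Omega=0$. Multiplying (22) by $v^{\sf T}$ gives

$$\rho_{z\leftarrow j}=\rho_{z\leftarrow j+d+1}\qquad\text{for all } j\in\gamma.\tag{26}$$

The following observation will be used with (26). Suppose that $\rho_{z\leftarrow i}=\rho_{z\leftarrow i'}>0$ for all $E$, where $i\ne i'$. By detailed balance, $\rho_{i\leftarrow z}/\rho_{i'\leftarrow z}=e^{E_{i'}-E_i}$, which is not constant. *Therefore every cycle that passes consecutively through $i,z,i'$ is active.*

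Eqs. (21)–(26) hold for every active cycle of length $m$, each with its own $d$. There are three cases.

**Case 1: $m=3$.** Here $d=1$. Let $\{i,j\}$ be a link of an active triangle, and let $z\ne j$ be a neighbour of $i$. Either $z$ is the third vertex of that triangle, or (26) gives $\rho_{z\leftarrow j}=\rho_{z\leftarrow i}>0$. In both cases $(z,i,j)$ is an active triangle.

Thus the property of lying in an active triangle passes from a link to all adjacent links. Since $G$ is connected, every link has this property, and any two adjacent links span an active triangle. So $G$ is complete and all its triangles are active.

By (23), $\rho_{i\leftarrow j}$ does not depend on $j$. Detailed balance then gives $\rho_{i\leftarrow j}=\nu(E)e^{-E_i}$. This is type (D).

**Case 2: $m\ge4$ and $d=1$.** By (23), the two rates along $\gamma$ into a given state are equal. By detailed balance, all rates along $\gamma$ have the form $\rho_{i\leftarrow j}=\nu e^{-E_i}$, with a single function $\nu(E)$.

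Suppose that $z\notin\gamma$ is a neighbour of $j\in\gamma$. By (26), the cycle $(z,j,j+1,j+2)$ exists and is active. Hence $m=4$, and this cycle is minimal too. By (21) it also has $d=1$, so its rates have the same form. Its prefactor is again $\nu$, because it shares a link with $\gamma$. Thus $\rho_{z\leftarrow j}=\nu e^{-E_z}$.

It follows that, whether or not such states $z$ exist,

$$\kappa_j=\nu\sum_{z\sim j}e^{-E_z}\qquad(j\in\gamma),$$

where the sum runs over all neighbours of $j$ in $G$. The term $e^{-E_{j+1}}$ occurs in $\kappa_j/\nu$ but not in $\kappa_{j+1}/\nu$. The functions $e^{-E_z}$ are linearly independent on $U$, so (24) cannot hold. This case does not occur.

**Case 3: $d\ge2$.** Suppose that $z\notin\gamma$ is a neighbour of $j\in\gamma$. By (26), the cycle $(z,j,j+1,\dots,j+d+1)$ is active, and its length is $d+3$. Minimality and (21) give $2d+1\le m\le d+3$, so $d=2$ and $m=5$. The shift by $3$ generates $\mathbb Z_5$, so (26) makes all five rates $\rho_{z\leftarrow i}$ equal. Then the triangle $(z,j,j+1)$ is active, which contradicts $m=5$.

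Hence no such $z$ exists. Since $G$ is connected and $\gamma$ has no chord, $G=\gamma$ and $\kappa_j=r_j+l_j$. Inserting this into (25) and using (23) gives $l_j=r_{j+d}$. With $r_j=l_{j+d+1}$ and detailed balance,

$$h_j=\ln\frac{l_{j+d+1}}{r_{j+d}}=E_{j+d+1}-E_{j+d}.\tag{27}$$

But (23) says that $\partial h_j/\partial E_{j-d}=1$. This forces $j-d\equiv j+d+1 \pmod m$, and then $m=2d+1$ by (21). Finally, (27) and (8) show that $c_je^{-E_{j+d+1}}$ does not depend on $j$. This is type (S), and Theorem 1 is proved. ∎

### D. Consequences

Theorem 1 leads to a converse of the original no-pumping theorem [1,2].

**Corollary.** *A rate law has $\Phi=0$ for all protocols if and only if it is of type (A).*

Sufficiency was shown in Section III A. Conversely, if $\Phi=0$ for all protocols, then (iii) holds, and all $\Omega P_\lambda$ are antisymmetric. Put $a=u+{\rm i}w$ in (14), with real $u$ and $w$. Its right side becomes

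$$-\frac{\eta^2\omega}{Z}\,u^{\sf T}\,\Omega\,\frac{L}{\omega^2+L^2}\,w+o(\eta^2).$$

The leading term must vanish for all $u$ and $w$, so $\Omega L=0$. The range of $L$ together with $\mathbf 1$ spans $\mathbb R^n$, and $\Omega\mathbf 1=0$. Hence $\Omega=0$ for every cycle, which is type (A). ∎

Now take $U=\mathbb R^n$ and any graph that contains a cycle. For the Metropolis and Kramers rates, $h_k$ is not affine. For the Fokker–Planck rates, $h_k=(E_{k-1}-E_{k+1})/2$, which matches none of the three types. Each of these laws therefore pumps in some weak field $\varepsilon+\eta a\cos\omega t$. So do the destination rates, if the graph is not complete or if the links are given unequal constant weights. In this sense the theorem of Ref. [8] is sharp.

## IV. Approximate no-pumping

Call a rate law *pairwise* if each $C_{ij}$ depends only on $E_i$ and $E_j$. An important example is the load-sharing family

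$$\rho_{i\leftarrow j}=g_{ij}\,e^{(1-\theta)E_j-\theta E_i},\qquad g_{ij}=g_{ji}=\text{const}.\tag{28}$$

The values $\theta=0,\ \tfrac12,\ 1$ give the forms (1), (3) and (2), respectively, with arbitrary link weights.

**Theorem 2.** *For a pairwise rate law, the following are equivalent.*

*(i) For every protocol $\varepsilon+a\cos\omega t$ with real $a$, one has $\Phi\to0$ as $\omega\to\infty$.*

*(ii) On each block that contains a cycle, the rates have the form (28) with a single value $\theta\in\{0,\tfrac12,1\}$.*

*In this case $\Phi=O(\omega^{-2})$ for every fixed $\varepsilon$ and $a$.*

To prove this, put $s=\omega t$ and $\delta=1/\omega$. The master equation becomes ${\rm d}p/{\rm d}s=-\delta\,L(s)^{\sf T}p$, where $L(s)$ is even and $2\pi$-periodic. Its propagator is an entire function of $\delta$. Let $M(\delta)$ be the propagator over one period, and let a bar denote the average over $s$.

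The matrix $N(\delta)=[1-M(\delta)]/(2\pi\delta)$ is entire and has zero column sums. Moreover $N(0)=\bar L^{\sf T}$, whose kernel is spanned by one positive vector. Hence the equations $N(\delta)p=0$ and $\sum_ip_i=1$ have a unique solution for small $\delta$ of either sign, and this solution is analytic in $\delta$. So $\Phi(\delta)$ is analytic near zero, and $\Phi(0)$ is the stationary current of the averaged rates $\bar\rho$.

The substitution $s\to-s$ maps the periodic solution for $\delta$ to that for $-\delta$. Thus $\Phi(\delta)$ is even, and

$$\Phi=\Phi(0)+O(\omega^{-2}).\tag{29}$$

By Kolmogorov's criterion [14], $\Phi(0)=0$ if and only if, for every cycle,

$$\mathcal A_\gamma\equiv\sum_{k\in\gamma}\ln\frac{\bar r_k}{\bar l_{k+1}}=0.\tag{30}$$

Assume (i). Replace $a$ by $\eta a$, and let $\varepsilon$ be a point of differentiability. For any fixed real $x$,

$$\ln\frac{\overline{c_k(s)\,e^{\eta x\cos s}}}{\overline{c_k(s)}}=\frac{\eta^2}{2}\,x\,(a\cdot\nabla\ln c_k)+\frac{\eta^2x^2}{4}+o(\eta^2).$$

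Use this with $x=a_k$ for $\bar r_k$ and with $x=a_{k+1}$ for $\bar l_{k+1}$. The terms $\varepsilon_k$ and $a_k^2$ cancel around the cycle, leaving

$$\mathcal A_\gamma=\tfrac12\eta^2\,a^{\sf T}\Omega\,a+o(\eta^2).$$

So $\Omega$ is antisymmetric almost everywhere, and it is constant by (17). For a pairwise law,

$$\Omega_{k+1,k}=\partial_{k+1}\ln c_k,\qquad \Omega_{k,k+1}=-\partial_k\ln c_k,\qquad \Omega_{kk}=\partial_k\ln c_k-\partial_k\ln c_{k-1}.$$

The first two relations show that $\partial_k\ln c_k=\partial_{k+1}\ln c_k=-\theta_k$ for a constant $\theta_k$. The third gives $\theta_k=\theta_{k-1}$. Hence (28) holds with a single $\theta$ on each cycle, and so on each block that contains a cycle.

For the rates (28), the averages are

$$\bar\rho_{i\leftarrow j}=\rho_{i\leftarrow j}(\varepsilon)\,I_0\big((1-\theta)a_j-\theta a_i\big),$$

where $I_0$ is the modified Bessel function. Therefore

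$$\mathcal A_\gamma=\sum_{k\in\gamma}\Big[\ln I_0\big((1-\theta)a_k-\theta a_{k+1}\big)-\ln I_0\big((1-\theta)a_{k+1}-\theta a_k\big)\Big].\tag{31}$$

Expanding with $\ln I_0(x)=x^2/4-x^4/64+O(x^6)$ and dropping the terms that cancel around the cycle, we find

$$\mathcal A_\gamma=\frac{\theta(1-\theta)(1-2\theta)}{16}\sum_{k\in\gamma}a_ka_{k+1}\,(a_k^2-a_{k+1}^2)+O(|a|^6).\tag{32}$$

The sum is not identically zero. For example, it equals $6$ when $a_1=2$, $a_2=1$ and all other amplitudes vanish. Thus (30) forces $\theta\in\{0,\tfrac12,1\}$, which is (ii).

Conversely, assume (ii). For $\theta=0$ and $\theta=1$ the sum (31) telescopes. For $\theta=\tfrac12$ each of its terms vanishes, because $I_0$ is even. So $\Phi(0)=0$, and (29) completes the proof. ∎

Theorem 2 accounts for the contrast seen numerically in Ref. [8]. Under fast driving the Fokker–Planck current is suppressed, even for strong fields. The Kramers rates are not of the form (28), so for some harmonic fields their current has a nonzero high-frequency limit.

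The residual current can be written explicitly for three states with the rates (28), when $E_1=\varepsilon_1+\eta\cos\omega t$ and the other energies are fixed. Let $\lambda_1,\lambda_2$ be the nonzero eigenvalues of $L$. Here $\Omega\mathbf e_k=\theta(\mathbf e_{k-1}-\mathbf e_{k+1})$, so that $\Omega_{11}=0$ and $(\Omega L)_{11}=\theta(\rho_{1\leftarrow3}-\rho_{1\leftarrow2})$. These two relations determine the spectral sum in (14), and we obtain

$$\Phi_{21}=\frac{\eta^2\,\theta\,(\rho_{1\leftarrow2}-\rho_{1\leftarrow3})}{2Z\,(c_1^{-1}+c_2^{-1}+c_3^{-1})}\;\frac{\omega^2(\lambda_1+\lambda_2)}{(\omega^2+\lambda_1^2)(\omega^2+\lambda_2^2)}+o(\eta^2).\tag{33}$$

The leading term vanishes for (1) because $\theta=0$, and for (2) because $\rho_{1\leftarrow2}=\rho_{1\leftarrow3}$. For (3) it is nonzero at every frequency whenever $\varepsilon_2\ne\varepsilon_3$, and it decays at both low and high frequency.

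## V. Work

The absence of pumping does not imply the absence of dissipation [3,8]. For a weak field, Eq. (15) gives the usual linear-response expression for the mean power,

$$\Big\langle\sum_ip_i\dot E_i\Big\rangle=\frac{\eta^2}{2}\sum_{\lambda>0}\frac{\omega^2\lambda}{\omega^2+\lambda^2}\sum_i\pi_i\,|(P_\lambda a)_i|^2+O(\eta^3).\tag{34}$$

The leading term is positive unless the field shifts all energies equally. It does not contain $\Omega$. At this order the work is determined by the undriven dynamics alone, whereas the current (14) also depends on how the barriers respond to the energies.

## VI. Summary

On a finite connected network, the no-pumping theorem for time-symmetric fields holds for exactly three types of rates: Arrhenius rates on each block, destination rates on a complete graph, and the self-dual rates (10) on an odd ring. For these rates, and only for them, reversing the protocol always reverses the current. Only the first type fails to pump for all protocols. The three-state destination model is the smallest self-dual ring, which connects the theorem of Ref. [8] with supersymmetric ratchets.

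Among pairwise rates, the Arrhenius, Fokker–Planck and destination forms are the only ones whose current always disappears under fast harmonic driving.

The necessity statements assume that the energy differences can be varied independently over an open set. If the control is restricted to a lower-dimensional family, further cases appear, for instance through a spatial reflection symmetry. These are not classified here.
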